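# Deterministic equivalents for SGD loss curves and the phases of neural scaling laws

Claude

*Autonomous unpublished manuscript*

## Abstract

The power-law random features model is a standard solvable model of neural scaling laws. Its compute-optimal phase diagram, the "4+3 phases" of Paquette, Paquette, Xiao and Pennington, was computed after replacing a random resolvent by its deterministic equivalent. Whether this replacement preserves the loss of stochastic gradient descent (SGD) was left open.

We prove that it does. With high probability, the ratio of the true loss to its deterministic equivalent tends to one at an explicit polynomial rate, uniformly over all iterations. The result allows non-summable spectra, rough targets, arbitrary batch sizes and sub-Gaussian random features. We also find the order of the loss throughout training, and deduce all seven compute-optimal scaling laws for the random model.

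The proof uses the backward interpolation path of Cheng to control expected resolvents at order $1/d$. Fluctuations are estimated after the spectral filter is applied, because those of the resolvent itself can exceed the loss.

## 1 Introduction

The loss of large neural networks decreases as a power of the training compute, and the exponents guide how compute is divided between model size and data [11, 10]. The power-law random features (PLRF) model [16, 3, 17] reproduces this behavior. It trains $d$ random linear features by one-pass SGD on data with covariance eigenvalues $j^{-2\alpha}$ and target coefficients $j^{-\beta}$.

Given the feature matrix $W$, the expected loss $\widehat{\mathsf P}(r)$ after $r$ steps solves a Volterra equation with random coefficients. Paquette et al. [17] replace these coefficients by deterministic equivalents and obtain a curve $\mathsf P(r)$. From this curve they derive four phases and three subphases in the $(\alpha,\beta)$-plane. They support the replacement numerically and leave its proof open, noting the high precision it requires. We study two problems.

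1. *Validity of the deterministic equivalent.* Is $\widehat{\mathsf P}(r)=(1+o(1))\mathsf P(r)$ for all $r$ simultaneously?
2. *Scaling laws of the random model.* What is the order of $\widehat{\mathsf P}(r)$, and does it have the predicted compute-optimal exponents?

### 1.1 Our contributions

1. *A deterministic equivalent for the whole loss curve.* Theorem 1 solves the first problem, with relative error $d^{-1/\max(2,4\beta)+\varepsilon}$.

2. *The loss and the phase diagram.* Theorem 2 gives one formula for the order of the loss. It covers every $\alpha>0$, including the critical lines. Corollary 1 then establishes the exponents predicted in [17].

3. *Technical approach: means along the path, fluctuations after filtering.* Let $t$ be the training time and $k$ the number of learned directions. For smooth targets, resolvent concentration gives an error of order $1/(t\sqrt d)$ in the loss. At the compute-optimal point the loss is of order $k/(td)$, which is smaller when $\min(\alpha,\beta)>1$. We therefore use the backward path only for the mean, where it is accurate to order $1/(td)$. The fluctuations satisfy a separate inequality in terms of the loss at half the time.

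### 1.2 Related work

**Solvable scaling laws.** The Volterra equation, its deterministic equivalent and the phase diagram are due to [17]. Bordelon, Atanasov and Pehlevan [3] study a related model by dynamical mean-field theory. The PLRF model has since been used to analyze momentum [9] and signSGD [12]. The spectrum of nonlinear features is studied in [18].

**Rigorous bounds for SGD.** Lin et al. [15] prove bounds up to constant factors for summable spectra, random targets and geometrically decaying step sizes. Li et al. [14] describe the order of the loss under general schedules through a continuous-time model. These works do not identify the loss up to a factor $1+o(1)$.

**Dimension-free deterministic equivalents.** The anisotropic laws of [13] concern the proportional regime with well-conditioned covariance. Cheng and Montanari [6] treat ridge regression with decaying spectra by leave-one-out interpolation, and [8] treats random features ridge regression.

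The closest work is Cheng [5], which extends the theory to analytic spectral filters at the bulk scale. We take three ideas from it: the backward path, the two-phase proof of its stability, and the submean inequality for crossing the real axis. Its resolvent estimate [5, Theorem 4] gives the error $1/(t\sqrt d)$ mentioned above, multiplied by the squared norm of the target and a power of a stability parameter. This does not suffice for our problems.

**Notation.** The constants $c,C$, and those in $\lesssim$ and $\asymp$, depend on $\alpha,\beta$, the margin $\kappa$ below, and auxiliary parameters such as $p,\varepsilon,D$. They never depend on $d,v,\gamma,B,r$. We assume that $d$ exceeds such a constant. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$. For deterministic $Y>0$, we write $X\prec Y$ if $\|X\|_{L^p}\le C_{p,\varepsilon}d^\varepsilon Y$ for all $p\geq1$ and $\varepsilon>0$.

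## 2 Model and main results

### 2.1 Model setup

**Features and training.** For $1\le j\le v$, let $\sigma_j=j^{-2\alpha}$ and $b_j=j^{-\beta}$. Put $\Sigma=\operatorname{diag}(\sigma_j)$ and $h=\Sigma^{1/2}b$. An input $u\sim N(0,\Sigma)$ has label $\langle u,b\rangle$ and prediction $\langle W^\top u,\theta\rangle$, where $W\in\mathbb R^{v\times d}$.

**Assumption 1 (Feature distribution).** We have $\alpha>0$ and $\nu:=2\alpha+2\beta-1>0$. For a fixed $\kappa\in(0,1/2)$, we have $v\ge(1+\kappa)d$, and also $v\le d/\kappa$ if $2\alpha\le1$. The matrix $\Xi=\sqrt d\,W$ has i.i.d. centered entries of variance one and sub-Gaussian norm at most $1/\kappa$.

Starting at $\theta_0=0$, SGD with step size $\gamma>0$ and batch size $B$ uses fresh inputs at each step:
$$\theta_{r+1}=\theta_r-\gamma\sum_{i=1}^B W^\top u_{r,i}\,\langle u_{r,i},W\theta_r-b\rangle .$$
Let $e_r=\Sigma^{1/2}(W\theta_r-b)$. The expected loss is $\widehat{\mathsf P}(r)=\mathbb E[\|e_r\|^2\mid W]$.

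**The Volterra equation.** Set
$$\widehat\Sigma=\Sigma^{1/2}WW^\top\Sigma^{1/2},\qquad q(y)=1-2\gamma By+\gamma^2B(B+1)y^2 .$$
If $\phi$ is a unit eigenvector of $\widehat\Sigma$ with eigenvalue $y$, the Gaussian fourth moment formula gives
$$\mathbb E[\langle\phi,e_{r+1}\rangle^2\mid e_r,W]=q(y)\langle\phi,e_r\rangle^2+\gamma^2By^2\|e_r\|^2 .$$
Write $(f\star f')(r)=\sum_{s<r}f(r-1-s)f'(s)$. Iterating and summing over $\phi$ yields the equation of [17]:
$$\widehat{\mathsf P}=\widehat{\mathsf F}+\widehat{\mathsf K}\star\widehat{\mathsf P},\qquad \widehat{\mathsf F}(r)=h^\top q(\widehat\Sigma)^rh,\qquad \widehat{\mathsf K}(r)=\gamma^2B\operatorname{Tr}\big(\widehat\Sigma^2q(\widehat\Sigma)^r\big).\tag{1}$$

**The deterministic equivalent.** For $\operatorname{Im}z>0$, the equation
$$\frac1s=-z+\frac1d\sum_j\frac{\sigma_j}{1+\sigma_js}\tag{2}$$
has a unique solution $s(z)$ with positive imaginary part. It is the Stieltjes transform of a probability measure $\mu$ on $[0,\infty)$. Put $m(z)=-zs(z)$. Then $(m(z)\sigma_j-z)^{-1}$ is the Stieltjes transform of a probability measure $\mu_j$ on $[0,\infty)$ with mean $\sigma_j$. These facts are proved in [5, Lemma A.4 and Appendix C.3].

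Replacing $(\widehat\Sigma-z)^{-1}$ by $(m\Sigma-z)^{-1}$ in (1) defines
$$\mathsf P=\mathsf F+\mathsf K\star\mathsf P,\qquad \mathsf F(r)=\sum_jh_j^2\int q^r\,d\mu_j,\qquad \mathsf K(r)=\gamma^2B\sum_j\int y^2q(y)^r\mu_j(dy).\tag{3}$$

**Assumption 2 (Stability).** We have $\gamma(B+1)\le2-\kappa$ and $\sum_{r\ge0}\mathsf K(r)\le1-\kappa$.

These are the convergence conditions of [17], with a margin. Summing the geometric series gives
$$\sum_r\mathsf K(r)=\gamma\sum_j\int\frac{y\,\mu_j(dy)}{2-\gamma(B+1)y}.$$
Hence Assumption 2 implies $\gamma\operatorname{Tr}\Sigma\le2$. By Lemma A.2, it holds with $\kappa\le1/4$ whenever $\gamma(B+1)\le1/2$ and $\gamma\operatorname{Tr}\Sigma\le1$.

### 2.2 Main result I: Deterministic equivalent of the loss

**Theorem 1 (Deterministic equivalent of the loss curve).** *Under Assumptions 1 and 2, let $\rho=1/\max(2,4\beta)$. For all $\varepsilon,D>0$, with probability $1-O(d^{-D})$ over $W$,*
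$$\sup_{r\ge0}\left|\frac{\widehat{\mathsf P}(r)}{\mathsf P(r)}-1\right|\le d^{-\rho+\varepsilon}.$$

The supremum covers the initial transient, the power-law regime and the final plateau. The curve $\mathsf P$ does not depend on the law of the entries of $W$, so the theorem also gives universality. Its proof is in Appendix B.3.

### 2.3 Main result II: Order of the loss

Define the training time and the number of learned directions by
$$t=t_r=1+\gamma Br,\qquad k=k_r=\min\big(\lfloor t^{1/(2\alpha)}\rfloor,d\big).$$
Let $\tau_i(k)=\sum_{j>k}\sigma_j^i$ and $a(k)=\sum_{j\le k}b_j^2$. Set
$$H(r)=k^{-\nu}+\frac{\tau_1(k)}d\,a(k),\qquad \Psi(r)=H(r)+\gamma\tau_2(k)a(k).$$

**Theorem 2 (Order of the loss).** *Under Assumptions 1 and 2, $\mathsf P(r)\asymp\Psi(r)$ for all $r\ge0$. Consequently, with probability $1-O(d^{-D})$, we have $\widehat{\mathsf P}(r)\asymp\Psi(r)$ for all $r\ge0$.*

The three terms of $\Psi$ are the unlearned part of the target, the distortion caused by the random features, and the noise of SGD. The proof is in Appendix B.2.

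## 3 Application: the compute-optimal phases

Take $B=1$. For each large $d$, choose $v$ and $\gamma\asymp1/\operatorname{Tr}\Sigma$ so that Assumptions 1 and 2 hold with a common $\kappa$. As in [17], a step costs $d$ operations. For a compute budget $f$, define
$$\widehat{\mathsf P}_*(f)=\min_{\log f\le d\le f}\widehat{\mathsf P}_d(\lfloor f/d\rfloor),$$
and define $\mathsf P_*(f)$ in the same way. The matrices $W$ for different $d$ may be coupled arbitrarily.

**Corollary 1 (The 4+3 phases).** *Almost surely, $\widehat{\mathsf P}_*(f)/\mathsf P_*(f)\to1$ as $f\to\infty$. In each region below, almost surely for all large $f$, we have $\widehat{\mathsf P}_*(f)\asymp f^{-e_1}$, and every minimizing $d$ satisfies $d\asymp f^{e_2}$.*

| Phase | Region, within $\nu>0$ | $e_1$ | $e_2$ |
|---|---|---|---|
| Ia | $\beta<\frac12<\alpha$ | $\frac{\nu}{2\alpha+1}$ | $\frac1{2\alpha+1}$ |
| Ib | $\alpha,\beta<\frac12$ | $\frac\nu2$ | $\frac12$ |
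| Ic | $\alpha<\frac14,\ \beta>\frac12$ | $\frac{\alpha\nu}{3\alpha+2\beta-2\alpha\beta-1}$ | $\frac{\nu}{2(3\alpha+2\beta-2\alpha\beta-1)}$ |
| II | $\frac12<\beta<\alpha$ | $\frac{\nu}{2\alpha+2\beta}$ | $\frac{\beta}{\alpha+\beta}$ |
| III | $\frac12<\alpha<\beta$ | $1-\frac1{4\alpha}$ | $\frac12$ |
| IVa | $1-\frac1{\sqrt2}<\alpha<\frac12<\beta$ | $\alpha$ | $\frac12$ |
| IVb | $\frac14<\alpha<1-\frac1{\sqrt2},\ \beta>\frac12$ | $\frac{(1-2\alpha)\nu}{2(2\beta-\alpha-2\alpha\beta)}$ | $\frac{\beta-\alpha}{2\beta-\alpha-2\alpha\beta}$ |

These are the exponents that [17] obtained from the deterministic curve. The corollary proves them for the random model; see Appendix C.

## 4 The self-consistent interpolation

### 4.1 The backward path and resolvent estimates

Let $\xi_i$ be the columns of $\Xi$, and put
$$x_i=\Sigma^{1/2}\xi_i,\qquad T_i=\frac1d\sum_{\ell\le i}x_\ell x_\ell^\top,\qquad R_i(w)=(T_i+w\Sigma-z)^{-1}.$$
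Thus $T_d=\widehat\Sigma$, and the features play the role of the observations in [5]. Following that paper, we remove them one at a time and compensate by a deterministic multiple of $\Sigma$:
$$w_d=0,\qquad w_{i-1}=w_i+\frac{\delta_i}d,\qquad \delta_i=\frac1{1+\overline G_i},\qquad \overline G_i=\frac1d\,\mathbb E\operatorname{Tr}\big(\Sigma R_{i-1}(w_i)\big).\tag{4}$$
This choice cancels the leading drift of $R_i(w_i)$.

Set $\eta=\kappa/8$ and $t_*=\sigma_d^{-1}\log^2d$. For $\lambda>0$, let
$$N_i(\lambda)=\sum_j\Big(\frac{\sigma_j}{\sigma_j+\lambda}\Big)^i,\qquad g(\lambda)=\frac{N_1(\lambda)}d .$$
Call $z$ *admissible* if $\operatorname{dist}(z,[0,1+\eta])\ge c|z|$ and $c/t_*\le|z|\le C$. Here $c$ and $C$ are arbitrary but fixed. Lemma A.2 defines an event $\Omega$ of probability at least $1-e^{-cd}$, on which $\|\widehat\Sigma\|\le1+\eta$.

**Theorem 3 (Resolvent estimates).** *Under Assumption 1, let $z$ be admissible, $\lambda=|z|$ and $E(z)=1_\Omega\big[(\widehat\Sigma-z)^{-1}-(m\Sigma-z)^{-1}\big]$. Then*
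$$\big|\mathbb E\,h^\top E(z)h\big|\prec\frac{h^\top(\Sigma+\lambda)^{-1}h}d,\qquad \lambda\operatorname{Tr}E(z)\prec\sqrt{\frac{N_2(\lambda)}d}.$$

### 4.2 Stability of the forcing function and the kernel

Define the envelope $J(r)=\gamma^2B\,\tau_2(k)(1+t\sigma_d)^{-2}$.

**Theorem 4 (Forcing function and kernel).** *Under Assumptions 1 and 2, for all $\varepsilon,D>0$, with probability $1-O(d^{-D})$, for all $r\ge0$,*
$$|\widehat{\mathsf F}(r)-\mathsf F(r)|\le d^{-\rho+\varepsilon}H(r),\qquad |\widehat{\mathsf K}(r)-\mathsf K(r)|\le d^{-1/2+\varepsilon}J(r).$$

The kernel bound and the mean of $\widehat{\mathsf F}$ follow from Theorem 3 by Cauchy's formula. For the fluctuations of $\widehat{\mathsf F}$, we expand the effect of one feature as a sum of products of two filtered vectors. One vector in each product has been filtered for at least half the time, so it is small when the loss is small. Both theorems are proved in Appendix D.

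## 5 Discussion

**Rates.** We do not claim that the exponent $\rho$ is optimal. A limit law for the fluctuations of the loss remains to be found.

**Other algorithms.** We treat a constant step size. A schedule leads to a Volterra equation that is not a convolution. Momentum leads to oscillating filters, which require resolvent estimates closer to the real axis.

**Other data.** Gaussianity of the inputs is used only to derive (1). For other inputs the second moments need not satisfy a scalar equation.

## Statement of AI use

This paper, including its proofs, was produced by an AI system. It has not been refereed.

## A Technical lemmas

We use the following known results.

- *Moment Efron–Stein inequality* [2]. Let $Z$ be a function of independent variables, and suppose that $Z^{[i]}$ does not depend on the $i$-th one. For $p\ge2$, we have $\|Z-\mathbb EZ\|_{L^p}^2\lesssim\sum_i\|Z-Z^{[i]}\|_{L^p}^2$.
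- *Hanson–Wright inequality* [20]. For a column $\xi$ of $\Xi$ and deterministic $M$, we have $\|\xi^\top M\xi-\operatorname{Tr}M\|_{L^p}\lesssim\|M\|_F$.
- *Norm bound* [20]. For deterministic $A$, we have $\|A\Xi\|\lesssim\|A\|_F+\sqrt d\|A\|$ with probability at least $1-2e^{-d}$.
- *Least singular value* [19]. An $n_1\times n_2$ block of $\Xi$ or $\Xi^\top$ with $n_1\ge(1+\kappa)n_2$ has least singular value $\gtrsim\sqrt{n_1}$, with probability at least $1-Ce^{-cn_1}$.

**Lemma A.1 (Power sums).** *For $1\le k\le d$ and $\lambda\asymp\sigma_k$,*
$$\sum_{j>k}h_j^2\asymp k^{-\nu},\qquad \lambda^iN_i(\lambda)\asymp\tau_i(k)\gtrsim k\sigma_k^i\quad(i=1,2),$$
$$N_1(\lambda)^2\lesssim dN_2(\lambda),\qquad g(\lambda)\lesssim(\sigma_d/\lambda)^c .$$
*Moreover, $\tau_1(d)\asymp d\sigma_d$ and $\operatorname{Tr}\Sigma=o(d)$.*

**Proof.** Compare sums with integrals, using $v-k\ge\kappa k$. This gives the first line and the final sentence. If $2\alpha>1$, then $N_1\asymp N_2\asymp k$, which gives the second line. If $2\alpha\le1$, then $v\lesssim d$, and the second line follows from Cauchy–Schwarz and $N_1\le\sum_j(\sigma_j/\lambda)^{1/2}$. ∎

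For $c/t_*\le\lambda\le\sigma_d$, the quantities $N_i(\lambda)$ and $N_i(\sigma_d)$ agree up to powers of $\log d$. In particular, $g(|z|)\prec1$ for admissible $z$.

**Lemma A.2 (Location of the spectra).**

(i) *There is an event $\Omega$ of probability at least $1-e^{-cd}$ with the following properties. The spectrum of $\widehat\Sigma$ lies in $\{0\}\cup[c\sigma_d,1+\eta]$. Also, $T+\sigma_d\succeq c\Sigma$ whenever $T$ is $T_{\lfloor d/2\rfloor}$ with at most one summand removed.*

(ii) *The measures $\mu,\mu_j$ are supported in $\{0\}\cup[c\sigma_d,1+\eta]$, and $\mu_j(\{0\})\gtrsim\min(1,\sigma_d/\sigma_j)$.*

(iii) *If $z$ is admissible and $\lambda=|z|\gtrsim\sigma_d$, then*
$$|m\sigma_j-z|^{-1}\lesssim(\sigma_j+\lambda)^{-1},\qquad |1-m|+|m^{-1}-1|\lesssim g(\lambda).$$
*For all admissible $z$, these bounds hold with $\prec$ in place of $\lesssim$.*

**Proof.** (i) We split the coordinates into a head and a tail, as in [1, 6]. The norm bound gives
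$$\|\Sigma_{>n}^{1/2}W\|^2\lesssim\sigma_n+\tau_1(n)/d .$$
For a large constant $n$, this is as small as we wish. The first $n$ rows of $W$ have norm at most $1+\eta/8$, by concentration of the entries of their Gram matrix. Hence $\|\widehat\Sigma\|\le1+\eta$.

For $n=\lfloor d/4\rfloor$, the tail bound is $O(\sigma_d)$. The least singular value bound for the head then gives $\|\Sigma^{1/2}\phi_{\le n}\|^2\lesssim\phi^\top T\phi+\sigma_d\|\phi\|^2$ for all $\phi$. This implies $T+\sigma_d\succeq c\Sigma$.

Finally, take $n=\lceil(1+\kappa)d\rceil$. Then $W^\top\Sigma W\succeq\sigma_nW_{\le n}^\top W_{\le n}\succeq c\sigma_d$, and this matrix has the same nonzero eigenvalues as $\widehat\Sigma$.

(ii) Solve (2) for $z$, obtaining a function $z(s)$. If $z(\cdot)$ is analytic with positive derivative on a real interval, then its image avoids $\operatorname{supp}\mu$, and $s(\cdot)$ is its inverse there [7, Section 4]. We have
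$$s^2z'(s)=1-\frac1d\sum_j\Big(\frac{\sigma_js}{1+\sigma_js}\Big)^2 .$$
On $[-1/(1+\eta/2),0)$, this is $1-o(1)$, and $z(s)=-1/s+o(1)$. So $\mu$ has no mass above $1+\eta$.

On $(0,\infty)$, the displayed expression decreases. Thus $z(s)$ increases from $-\infty$ to its maximum. At $s=C/\sigma_d$ with $C$ large, $sz(s)\ge-1+(1+\kappa)(1-O(1/C))\ge\kappa/2$. The maximum is therefore at least $c\sigma_d$, and $\operatorname{supp}\mu\subset[c\sigma_d,1+\eta]$.

On both intervals $1+\sigma_js>0$. The transform $-1/(z(1+\sigma_js(z)))$ of $\mu_j$ therefore has only one further singularity, a pole at zero. Its mass is $1/(1+\sigma_js(0))$, and $s(0)\lesssim1/\sigma_d$.

(iii) Let $m_\lambda=m(-\lambda)\in(0,1)$. Equation (2) reads $1-m_\lambda=g(\lambda/m_\lambda)\le g(\lambda)$. Since $g(C\sigma_d)\le1/2$ for large $C$, we get $m_\lambda\gtrsim\min(1,\lambda/\sigma_d)$.

The functions $(m\sigma_j-z)^{-1}$, $1-m$ and $m^{-1}-1$ are the Stieltjes transforms of $\mu_j$, $y\mu(dy)$ and
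$$\varrho:=\frac1d\sum_j\sigma_j\mu_j ,$$
respectively. Since $|y-z|\gtrsim y+\lambda$ on $[0,1+\eta]$, each is bounded by a constant times its value at $-\lambda$. ∎

**Lemma A.3 (The SGD filter).** *For $0\le y\le1+2\eta$, we have*
$$0<q(y)\le1,\qquad 1-q(y)\asymp\gamma By,\qquad q(y)^r\lesssim e^{-cty},$$
*and $q(y)^r\gtrsim1$ if $y\le1/(4t)$. There is also a contour $\Gamma_t$ enclosing $[0,1+\eta]$ on which $|z|\gtrsim1/t$ and $\operatorname{dist}(z,[0,1+\eta])\gtrsim|z|$, and such that for every fixed $A\geq0$,*
$$\oint_{\Gamma_t}|q(z)|^r\,(t|z|)^A\,|dz|\lesssim1/t.\tag{5}$$

**Proof.** We have $q(y)=(1-\gamma By)^2+\gamma^2By^2$. Assumption 2 gives $\kappa\gamma By/2\le1-q(y)\le2\gamma By$ and $\gamma B\le2$. The claims for real $y$ follow.

Let $\Gamma_t$ be the boundary of the triangle
$$\operatorname{Re}z\le1+2\eta,\qquad |\operatorname{Im}z|\le c_0(\operatorname{Re}z+1/t).$$
The two geometric properties are immediate. Since $|q'|\lesssim\gamma B$ on bounded sets, a small $c_0$ gives $|q(z)|\le1-c\gamma B(\operatorname{Re}z)_++C\gamma B/t$ on $\Gamma_t$. Hence $|q(z)|^r\lesssim e^{-ct|z|}$, which proves (5). ∎

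By (5), an integrand with polynomial growth in $t|z|$ contributes at most a constant times $1/t$ times its bound at $|z|=1/t$.

## B Proofs for Section 2: The loss curve

### B.1 The forcing function and the kernel

**Lemma B.1.** *For all $r$, we have $\mathsf F(r)\asymp H(r)$ and $\mathsf K(r)\lesssim J(r)$. There is $c_1>0$ such that $\mathsf K(r)\gtrsim\gamma^2B\tau_2(k)$ whenever $k\le c_1d$.*

**Part I: Upper bounds.** Suppose first that $t\lesssim1/\sigma_d$, and put $\lambda=1/t\asymp\sigma_k$. Define
$$\Delta_j(z)=\frac1{m\sigma_j-z}-\frac1{\sigma_j-z}=\frac{(1-m)\sigma_j}{(m\sigma_j-z)(\sigma_j-z)}.$$
By Lemma A.2(iii), $|\Delta_j|\lesssim g(|z|)\sigma_j/(\sigma_j+|z|)^2$ on $\Gamma_t$. Also $\lambda g(\lambda)\asymp\tau_1(k)/d$. Cauchy's formula and (5) give, for $i\in\{0,2\}$,
$$\Big|\int y^iq^r\,d\mu_j-\sigma_j^iq(\sigma_j)^r\Big|\lesssim\frac{\tau_1(k)}d\,\frac{\lambda^i\sigma_j}{(\sigma_j+\lambda)^2}.\tag{6}$$

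For $i=0$, multiply by $h_j^2$ and sum. The main terms total $O(k^{-\nu})$. The errors total at most a constant times $(\tau_1(k)/d)(a(k)+k^{-\nu}/\lambda)\lesssim H$.

For $i=2$, the main terms total $O(\tau_2(k))$. The errors total $O(\lambda^2N_1(\lambda)^2/d)=O(\tau_2(k))$.

For larger $t$, the function $\mathsf F$ is nonincreasing and $H$ is constant. The gap in Lemma A.2(ii) gives $\mathsf K\lesssim\gamma^2B\tau_2(d)e^{-ct\sigma_d}\lesssim J$.

**Part II: Lower bound for $\mathsf F$.** The atoms at zero give
$$\mathsf F(r)\gtrsim\sum_jh_j^2\min(1,\sigma_d/\sigma_j)\asymp\sigma_da(d)+d^{-\nu}.$$
This suffices if $k>c_1d$, for any fixed $c_1$. Now let $k\le c_1d$ with $c_1$ small.

By Markov's inequality, $\mu_j([0,2\sigma_j])\ge1/2$. Hence $\int q^rd\mu_j\gtrsim1$ for $j\ge C_0k$, where $C_0$ is a large constant. It follows that
$$\mathsf F(r)\gtrsim k^{-\nu},\qquad \int q^r\,d\varrho\gtrsim\tau_1(k)/d .$$

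Recall that $m^{-1}-1$ is the transform of $\varrho$. We have
$$\Delta_j=\frac{m^{-1}-1}{\sigma_j}\Big(1+\frac z{m\sigma_j-z}\Big)\Big(1+\frac z{\sigma_j-z}\Big)=\frac{m^{-1}-1}{\sigma_j}+O\Big(\frac{|z|g(|z|)}{\sigma_j^2}\Big).$$
Integrating over $\Gamma_t$ yields
$$\int q^r\,d\mu_j\ge\frac1{\sigma_j}\int q^r\,d\varrho-C\,\frac\lambda{\sigma_j}\,\frac{\tau_1(k)}{d\sigma_j}.$$
For $\sigma_j\ge C_1\lambda$ with $C_1$ large, the right side is $\gtrsim\tau_1(k)/(d\sigma_j)$. These indices contribute $\gtrsim(\tau_1(k)/d)\sum b_j^2$ to $\mathsf F$. The remaining indices $j\le k$ satisfy $j\asymp k$, and their contribution to $H$ is $O(g(\lambda)k^{-\nu})=O(k^{-\nu})$. Thus $\mathsf F\gtrsim H$.

**Part III: Lower bound for $\mathsf K$.** For $j\ge C_0k$, (6) gives
$$\int y^2q^r\,d\mu_j\ge c\sigma_j^2-C\sigma_j\tau_1(k)/d .$$
If $\alpha>1/4$, sum over $C_0k\le j\le2C_0k$. The error is absorbed because $\tau_1(k)/(d\sigma_k)\asymp g(\lambda)$ is small when $c_1$ is small. If $\alpha\le1/4$, then $\tau_1(k)/d\lesssim\sigma_d$. We sum over $C_0k\le j\le c_2d$, choosing first $c_2$ and then $c_1$ small. In both cases the sum is $\gtrsim\tau_2(k)$, and the omitted terms are nonnegative. ∎

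### B.2 Proof of Theorem 2

We need a version of Kesten's convolution lemma with constants independent of $d$. A lemma of this type is also used in [17].

**Lemma B.2.** *We have $\sum_rJ(r)\lesssim1$ and $J\star\Psi\lesssim\Psi$. If $|K|\lesssim J$, $\sum_r|K(r)|\le1-\kappa/2$ and $|F|\le\Psi$, then the solution of $P=F+K\star P$ satisfies $|P|\lesssim\Psi$.*

**Proof.** For $j\le d$, we have $\gamma B\,\#\{s:k_s<j\}\lesssim1/\sigma_j$. Also $\gamma B\sum_s(1+t_s\sigma_d)^{-2}\lesssim1/\sigma_d$. Exchanging sums gives $\sum_rJ(r)\lesssim\gamma\operatorname{Tr}\Sigma\lesssim1$.

For any $c_j\ge0$, the same exchange gives
$$\gamma B\sum_{s<r}\sum_{j>k_s}c_j\lesssim\sum_{j\le k}\frac{c_j}{\sigma_j}+t\sum_{j>k}c_j .$$
Apply this with $c_j=h_j^2$, $\sigma_j/d$ and $\gamma\sigma_j^2$, and use $a(k_s)\le a(k)$. We obtain $\gamma B\sum_{s<r}\Psi(s)\lesssim a(k)+t\Psi(r)$. Since $t/(1+t\sigma_d)\lesssim1/\sigma_k$ and $\gamma\tau_2(k)/\sigma_k\le2$, it follows that
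$$J(r)\sum_{s<r}\Psi(s)\lesssim\Psi(r).\tag{7}$$

By Lemma A.1, there is a constant $A$ such that
$$\Psi(s)\lesssim n^A\Psi(r),\qquad J(s)\lesssim n^AJ(r)\qquad\text{whenever }r/n-1\le s\le r.\tag{8}$$
The $n$-th term of the Neumann series for $P(r)$ is the sum of $F(s_0)K(s_1)\cdots K(s_n)$ over $s_0+\dots+s_n=r-n$. Some $s_i$ is at least $r/(n+1)-1$. Bound that factor by (8) and sum the others freely. For $n\geq1$, the term is at most
$$C(n+1)^A(1-\kappa/2)^{n-1}\Big(\Psi(r)+nJ(r)\sum_{s<r}\Psi(s)\Big).$$
Now use (7) and sum over $n$. The same argument with $n=1$ gives $J\star\Psi\lesssim\Psi$. ∎

**Part I: Upper bound.** Lemmas B.1 and B.2 give $\mathsf P\lesssim\Psi$.

**Part II: Lower bound.** We have $\mathsf P\ge\mathsf F\gtrsim H$. If $k>c_1d$, then $\gamma\tau_2(k)\lesssim\sigma_k\lesssim\tau_1(k)/d$, so $\Psi\asymp H$. If $\gamma Br\le1$, then $\Psi\asymp H\asymp1$.

In the remaining case, Lemma A.3 gives $\gamma B\sum_{s<r}q(y)^s\gtrsim\min(t,1/y)$. Since $\mu_j([0,2\sigma_j])\ge1/2$, we get $\gamma B\sum_{s<r}\mathsf F(s)\gtrsim a(k)$. The kernel is nonincreasing, so
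$$\mathsf P(r)\ge\mathsf K(r)\sum_{s<r}\mathsf F(s)\gtrsim\gamma\tau_2(k)a(k).$$
Thus $\mathsf P\asymp\Psi$. The statement about $\widehat{\mathsf P}$ follows from Theorem 1, whose proof uses only this deterministic bound. ∎

### B.3 Proof of Theorem 1

We may assume $\varepsilon<\rho$. Work on the event of Theorem 4 with $\varepsilon/2$, and put $\epsilon_d=d^{-\rho+\varepsilon/2}$. Then $\widehat{\mathsf K}\lesssim J$ and $\sum_r\widehat{\mathsf K}(r)\le1-\kappa+C\epsilon_d\le1-\kappa/2$. Subtracting (3) from (1) gives
$$\widehat{\mathsf P}-\mathsf P=\big[\widehat{\mathsf F}-\mathsf F+(\widehat{\mathsf K}-\mathsf K)\star\mathsf P\big]+\widehat{\mathsf K}\star(\widehat{\mathsf P}-\mathsf P).$$
The bracket is $O(\epsilon_d(H+J\star\Psi))=O(\epsilon_d\Psi)$. Lemma B.2 now gives $|\widehat{\mathsf P}-\mathsf P|\lesssim\epsilon_d\Psi\asymp\epsilon_d\mathsf P$. ∎

## C Proof of Corollary 1

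By Borel–Cantelli, the bound of Theorem 1 holds almost surely for all large $d$. This proves the first claim, and it remains to minimize $\Psi$.

When $k=d$, the function $\Psi$ decreases as a power of $d$. We may therefore restrict to $1\le k\le d$ with $f\asymp k^{2\alpha}d/\gamma$. Here $\gamma\asymp1$ if $2\alpha>1$, and $\gamma\asymp d^{2\alpha-1}$ if $2\alpha<1$.

**Part I: $\beta<1/2$.** Since $\tau_1(k)/d+\gamma\tau_2(k)\lesssim\sigma_k$ and $a(k)\asymp k^{1-2\beta}$, we have $\Psi\asymp k^{-\nu}$. The optimum has $k\asymp d$. This gives Ia and Ib.

**Part II: $\alpha,\beta>1/2$.** With $\nu'=\min(\nu,4\alpha-1)$, we have $\Psi\asymp k^{-\nu'}+k/f$. The optimum is $k\asymp f^{1/(1+\nu')}$, which satisfies $k\le d$ because $\nu'>2\alpha$. This gives II and III.

**Part III: $\alpha<1/2<\beta$.** If $\alpha<1/4$, then $\Psi\asymp k^{-\nu}+d^{-2\alpha}$. Balancing the two terms gives Ic.

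If $\alpha>1/4$, then
$$\Psi\asymp k^{-\nu}+d^{2\alpha-1}k^{1-4\alpha}\asymp k^{-\nu}+f^{-\frac{1-2\alpha}{2-2\alpha}}\,k^{\frac{1-4\alpha+2\alpha^2}{1-\alpha}}.$$
For $\alpha>1-1/\sqrt2$, both powers of $k$ are negative. The optimum is $k\asymp d\asymp f^{1/2}$, which gives IVa. For $\alpha<1-1/\sqrt2$, the terms balance at $k\asymp d^{(1-2\alpha)/(2\beta-2\alpha)}\le d$, which gives IVb.

In each case $\Psi$ grows as a power on both sides of the optimum. The minimizer is therefore determined up to constant factors. ∎

## D Proofs for the self-consistent interpolation

The quantities estimated below have moments bounded by powers of $d$, uniformly in $v$. The claimed bounds are at least a negative power of $d$. The event $\Omega^c$ is therefore negligible in every estimate involving $\prec$.

### D.1 Proof of Theorem 3

In Parts I–IV, fix $\vartheta>0$ and assume $\operatorname{Im}z\ge\vartheta|z|$. Constants may depend on $\vartheta$. The lower half-plane follows by conjugation. We write $L=\Sigma+\lambda$ and suppress the argument $\lambda$ of $N_1,N_2$.

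**Part I: Bounds along the path.** Let $\mathcal C$ be the closed convex cone generated by $1$ and $-z$. Its opening angle is bounded away from $\pi$. So there is a unit complex number $\omega$ with $\operatorname{Re}(\omega w)\ge c|w|$ for all $w\in\mathcal C$.

For real $T\succeq0$ and $w\in\mathcal C$, put $R=(T+w\Sigma-z)^{-1}$ and $V=T+|w|\Sigma+\lambda$. Then $\operatorname{Re}(\omega R^{-1})\succeq cV$, and hence
$$\|V^{1/2}RV^{1/2}\|\lesssim1 .$$
For real $x$, the number $x^\top Rx=(Rx)^*(R^{-1})^*(Rx)$ lies in the conjugate cone $\overline{\mathcal C}$. So do $\operatorname{Tr}(\Sigma R)$ and its expectation. If $U\in\overline{\mathcal C}$, then $|1+U|\gtrsim1$ and $(1+U)^{-1}\in\mathcal C$. By induction, the path (4) is well defined, with $w_i,\delta_i\in\mathcal C$ and $|\delta_i|\lesssim1$.

We claim that
$$\|L^{1/2}RL^{1/2}\|\prec1\tag{9}$$
when $w=w_i$ and $T$ is $T_i$ or $T_{i-1}$, with at most one summand removed.

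For $i>d/2$, Lemma A.2(i) gives $T+\lambda\succeq cL/\log^2d$ on $\Omega$, which proves (9). It follows that $|\overline G_i|\prec g(\lambda)\prec1$, so $|\delta_i|^{-1}\prec1$ for these $i$. For $i\le d/2$, we then have $|w_i|\gtrsim d^{-1}\sum_{\ell>d/2}|\delta_\ell|$. Thus $|w_i|^{-1}\prec1$, and (9) holds again.

For $Q\in\{hh^\top,\Sigma,\lambda I\}$, define
$$A=\Sigma^{1/2}R\Sigma^{1/2},\qquad M=\Sigma^{1/2}RQR\Sigma^{1/2}.$$
Let $n_Q=h^\top L^{-1}h$ if $Q=hh^\top$, and $n_Q=N_1$ otherwise. By (9) and Hölder's inequality for Schatten norms,
$$\|A\|\prec1,\qquad \|A\|_F\prec N_2^{1/2},\qquad \|M\|_1\prec n_Q .\tag{10}$$
For $Q\in\{\Sigma,\lambda I\}$, we also have $\|M\|_F\prec N_2^{1/2}$. Recall that $N_2\le N_1\prec d$.

**Part II: Fluctuations of traces.** Let $Q\in\{\Sigma,\lambda I\}$ and $j\in\{i-1,i\}$. Remove one summand from $T_j$, and let $\xi$ be its column. Form $A$ and $M$ from the remaining matrix at $w=w_i$. Put $U=\xi^\top A\xi/d$ and $G=\operatorname{Tr}A/d$.

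By the Sherman–Morrison formula, restoring the summand changes the trace by $-\xi^\top M\xi/(d(1+U))$. The Hanson–Wright inequality and (10) give
$$\frac1d\Big|\frac{\xi^\top M\xi}{1+U}-\frac{\operatorname{Tr}M}{1+G}\Big|\lesssim\frac{|\xi^\top M\xi-\operatorname{Tr}M|+\|M\|_1|U-G|}d\prec\frac{N_2^{1/2}}d .$$
The subtracted term does not depend on $\xi$. The Efron–Stein inequality therefore yields
$$\operatorname{Tr}\big(QR_j(w_i)\big)-\mathbb E\operatorname{Tr}\big(QR_j(w_i)\big)\prec\sqrt{N_2/d}\prec1.\tag{11}$$

**Part III: The drift.** Now take $R=R_{i-1}(w_i)$, $\xi=\xi_i$ and any of the three choices of $Q$. Define $A,M,U,G$ as above, and let $A'=\Sigma^{1/2}R_{i-1}(w_{i-1})\Sigma^{1/2}$. Sherman–Morrison and two applications of the resolvent identity give
$$\operatorname{Tr}Q\big(R_i(w_i)-R_{i-1}(w_{i-1})\big)=-\frac1d\Big(\frac{\xi^\top M\xi}{1+U}-\delta_i\operatorname{Tr}M\Big)-\frac{\delta_i^2}{d^2}\operatorname{Tr}(A'M).\tag{12}$$
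The last term is $\prec n_Q/d^2$. By (11), $G-\overline G_i\prec1/d$, and hence $U-\overline G_i\prec d^{-1/2}$. Expand
$$\frac1{1+U}=\delta_i-\delta_i^2(U-\overline G_i)+\frac{\delta_i^2(U-\overline G_i)^2}{1+U}.$$
After multiplication by $\xi^\top M\xi$, the first term cancels $\delta_i\operatorname{Tr}M$ in expectation. The third is $\prec n_Q/d$. For the second, the fourth moment formula gives
$$\mathbb E_\xi\big[\xi^\top M\xi\,(U-\overline G_i)\big]=\frac{2\operatorname{Tr}(MA)+(\mathbb E\Xi_{11}^4-3)\sum_jM_{jj}A_{jj}}d+(G-\overline G_i)\operatorname{Tr}M ,$$
which is also $\prec n_Q/d$. So the expectation of (12) is $\prec n_Q/d^2$. Summing, we get for every $i$
$$\big|\mathbb E\operatorname{Tr}Q\big(R_i(w_i)-R_0(w_0)\big)\big|\prec n_Q/d.\tag{13}$$

**Part IV: The endpoint.** Let $G_0=\operatorname{Tr}(\Sigma R_0(w_0))/d$. Replacing $w_i$ by $w_{i-1}$ in $\overline G_i$ changes it by $\delta_i\mathbb E\operatorname{Tr}(AA')/d^2\prec1/d$. Together with (13) for $Q=\Sigma$, this gives $\overline G_i-G_0\prec1/d$ for all $i$. Since $w_0$ is the average of the $\delta_i$,
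$$w_0(1+G_0)=1+e,\qquad e\prec1/d .$$
This identity says that $s'=-w_0/z$ solves (2) at $z'=z(1-e/w_0)$.

We have $z'-z\prec\lambda/d$, so $\operatorname{Im}z'\gtrsim\lambda$. Also $\operatorname{Im}s'\ge0$ because $w_0\in\mathcal C$, and $s'$ is not real because $z'$ is not real. By uniqueness, $s'=s(z')$. Thus
$$|w_0-m|=\lambda|s(z')-s(z)|\lesssim|z'-z|/\lambda\prec1/d .$$
The resolvent identity, (9) and Lemma A.2(iii) now give
$$\operatorname{Tr}Q\big(R_0(w_0)-(m\Sigma-z)^{-1}\big)\prec n_Q/d .$$
Combined with (13) for $Q=hh^\top$, this proves the first claim. For $Q=\lambda I$, add (11) and use $N_1/d\prec\sqrt{N_2/d}$ to obtain the second.

**Part V: Crossing the real axis.** Let $z$ be any admissible point. Take a disk centered at $z$ of radius $c'|z|$, with $c'$ so small that all its points are admissible with modified constants. Let $\varphi$ be $\mathbb E\,h^\top E(\cdot)h$, or the $L^p$-valued function $\lambda\operatorname{Tr}E(\cdot)$, divided by the claimed bound at $z$.

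The function $\varphi$ is analytic on the disk, and $\|\varphi\|\le d^C$ there. For every $\vartheta>0$, Parts I–IV give $\|\varphi\|\le C_{\vartheta,\varepsilon}d^\varepsilon$ on the boundary circle, except on a fraction $o_\vartheta(1)$ that tends to zero with $\vartheta$. The logarithm of the norm of an analytic function is subharmonic [4, Lemma 3.4.6]. Hence
$$\log\|\varphi(z)\|\le(\varepsilon+o_\vartheta(1))\log d+O_{\vartheta,\varepsilon}(1).$$
Taking $\vartheta$ small completes the proof. ∎

### D.2 Proof of Theorem 4

In Parts I and II, assume $t\le t_*$, so that $\Gamma_t$ consists of admissible points. Put
$$S=\sum_j\frac{h_j^2}{1+t\sigma_j}\lesssim\sigma_ka(k)+k^{-\nu}.$$
We will use the two comparisons
$$g(1/t)\,S\prec H(r),\qquad S/d\prec d^{-2\rho}H(r).\tag{14}$$
The first follows from $\sigma_kg(1/t)\prec\tau_1(k)/d$ and $g(1/t)\prec1$. For the second, if $2\beta\le1$, then $S\prec k^{-\nu}$. If $2\beta>1$, then $S\lesssim\sigma_k$ and
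$$dH/\sigma_k\gtrsim dk^{1-2\beta}+k\gtrsim d^{1/(2\beta)} .$$

**Part I: The kernel and the mean.** Integrate the second estimate of Theorem 3 against $zq(z)^r$ over $\Gamma_t$. By (5), Lemma A.1 and $N_2(1/t)\gtrsim1$,
$$1_\Omega|\widehat{\mathsf K}(r)-\mathsf K(r)|\prec\gamma^2B\,t^{-2}\sqrt{N_2(1/t)/d}\prec d^{-1/2}J(r).\tag{15}$$

Let $Z_r=h^\top f_r(\widehat\Sigma)h$, where $f_r=q^r1_{[0,1+\eta]}$. This variable is bounded, nonnegative and equal to $\widehat{\mathsf F}(r)$ on $\Omega$. The first estimate of Theorem 3 gives
$$|\mathbb EZ_r-\mathsf F(r)|\prec S/d\prec d^{-2\rho}H(r).\tag{16}$$

**Part II: Fluctuations of the forcing function.** Remove one feature $x=x_i$. Write $T=\widehat\Sigma-xx^\top/d$, $R'=(T-z)^{-1}$ and $Z'_r=h^\top f_r(T)h$. On $\Omega$, Lemma A.2(i) gives $\|T\|\le1+\eta$ and $T+\sigma_d\succeq c\Sigma$. Estimates conditional on $T$ are made on the event where these two properties hold.

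For $z\in\Gamma_t$, both $R'$ and $R=(\widehat\Sigma-z)^{-1}$ satisfy (9) on $\Omega$. Sherman–Morrison gives
$$h^\top(R-R')h=-\frac{(x^\top R'h)^2}d\Big(1-\frac{x^\top Rx}d\Big).$$
Since $x$ is independent of $T$, we have $(x^\top R'h)^2\prec h^\top(\Sigma+|z|)^{-1}h$. Also $|x^\top Rx|/d\prec g(|z|)$, by (9) and the Hanson–Wright inequality. Integrating over $\Gamma_t$ yields
$$Z_r-Z'_r\prec S/d,\qquad Z_r-Z'_r-X\prec g(1/t)S/d\prec H(r)/d,\tag{17}$$
where $X$ is the contribution of $-(x^\top R'h)^2/d$.

The variable $X$ is the derivative of $h^\top q(T+\epsilon xx^\top/d)^rh$ at $\epsilon=0$. With $\psi_s=q(T)^sh$, the product rule gives
$$X=-\frac{2\gamma B}d\sum_{s<r}\big\langle x,(I-\gamma(B+1)T)\psi_s\big\rangle\,\langle x,\psi_{r-1-s}\rangle .$$
Let $\ell_s=\|(T+\sigma_d)^{1/2}\psi_s\|$. We have $\|I-\gamma(B+1)T\|\le1$ and $\Sigma\preceq C(T+\sigma_d)$. Therefore
$$\|X\|_{L^p(x)}\lesssim\frac{\gamma B}d\sum_{s<r}\ell_s\,\ell_{r-1-s}.$$

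We bound $\ell_s$ in two ways. By Lemma A.3 and $t_s\le t_*$, we have $(y+\sigma_d)q(y)^s\lesssim(\log^2d)/t_s$. Hence
$$\ell_s^2\lesssim\frac{\log^2d}{t_s}\,Z'_s .$$
Moreover,
$$Z'_s\lesssim h^\top(I+t_sT)^{-1}h\lesssim\frac{\log^2d}{t_s}\,h^\top(\Sigma+1/t)^{-1}h=\frac{tS\log^2d}{t_s}.$$

In each product $\ell_s\ell_{r-1-s}$, one index is at least $r'=\lfloor r/2\rfloor$. For that factor, use $\ell^2\lesssim Z'_{r'}(\log^2d)/t$. For the other, use $\ell_s\lesssim\sqrt{tS}\,(\log^2d)/t_s$. Since $\gamma B\sum_{s<r}1/t_s\lesssim\log d$,
$$\|X\|_{L^p(x)}\lesssim\frac{\log^4d}d\sqrt{S\,Z'_{r'}}.$$

By (17) at time $r'$, we have $Z'_{r'}-Z_{r'}\prec S/d$. The Efron–Stein inequality now gives, for $p\ge1$,
$$\|Z_r-\mathbb EZ_r\|_{L^{2p}}\prec\sqrt{\frac Sd\Big(\|Z_{r'}\|_{L^p}+\frac Sd\Big)}+\frac{H(r)}{\sqrt d}.\tag{18}$$

Suppose that $\|Z_r\|_{L^p}\prec H(r)$ for all $r$ with $t\le t_*$. This holds for $p=1$ by (16) and Lemma B.1. Since $H(r')\lesssim H(r)$, (14) and (18) give
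$$\|Z_r-\mathbb EZ_r\|_{L^{2p}}\prec d^{-\rho}H(r).$$
In particular, the hypothesis holds for $2p$. By induction and (16),
$$Z_r-\mathsf F(r)\prec d^{-\rho}H(r).\tag{19}$$

**Part III: Uniformity in time.** By Markov's inequality, (15) and (19) give the claimed bounds at each $r$ with $t\le t_*$, with failure probability $O(d^{-D})$ for any $D$.

On $\Omega$, the functions $\widehat{\mathsf F}$, $\mathsf F$, $\widehat{\mathsf K}/(\gamma^2B)$ and $\mathsf K/(\gamma^2B)$ are $O(d)$-Lipschitz in $t$. On this time range, $H$ and $J/(\gamma^2B)$ are at least $d^{-C}$. A union bound over a net of polynomial size therefore gives the bounds for all $t\le t_*$ simultaneously.

For $t>t_*$, use the spectral gaps in Lemma A.2. Both forcing functions differ by $O(e^{-c\log^2d})$ from their values at the last step with $t\le t_*$, and $H$ is constant. Both kernels are $O(\gamma^2B\,d\,e^{-ct\sigma_d})$, which is at most $d^{-1}J(r)$. This proves the bounds for all $r$. ∎
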